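\documentclass[11pt,twoside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\y}{\mathcal{Y}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Katznelson--Tzafriri theorem in Banach lattices]{{\bf On the Katznelson--Tzafriri theorem in Banach lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the hypothesis of spectral synthesis can be removed from the Katznelson--Tzafriri theorem for every contraction, positive or not, on a Banach lattice. For an arbitrary power bounded operator on such a space, in particular on $L^p$ or $C(K)$, we obtain the same conclusion for every H\"older continuous function in the Wiener algebra which vanishes on the peripheral spectrum. Both results hold for finitely many commuting operators, and in that form both fail on closed subspaces of $\ell^p$, $p>2$.
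\end{abstract}

\maketitle

\section{Introduction}

Let $\x$ be a complex Banach space and $T$ a bounded linear operator on $\x$ with spectrum $\sigma(T)$. We call $T$ power bounded if $\sup_n\|T^n\|<\infty$. The Wiener algebra $\A(\T^d)$ consists of the functions on the $d$-torus with $\|f\|_\A=\sum_k|\hat f(k)|<\infty$, and $\A^+(\T)$ is the subalgebra of $\A(\T)$ whose coefficients of negative index vanish. A function in $\A(\T^d)$ is of {\it spectral synthesis} with respect to a closed set $E$ if it is a limit, in this norm, of functions which vanish near $E$.

Our subject is the relation
\begin{equation}\label{KT}
\lim_{n\to\infty}\|T^nf(T)\|=0,\qquad f\in\A^+(\T),
\end{equation}
for a power bounded operator $T$. It forces $f$ to vanish on the peripheral spectrum $E=\sigma(T)\cap\T$. Y. Katznelson and L. Tzafriri [KT] proved that \eqref{KT} holds when $f$ is of spectral synthesis with respect to $E$. This is a stronger requirement, and it is hard to verify. By a result of J. Esterle, E. Strouse and F. Zouakia [ESZ], it is also necessary if \eqref{KT} is to hold for all contractions, on all Banach spaces, with peripheral spectrum in $E$.

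On Hilbert space it is enough that $f$ vanishes on $E$. This was shown in [ESZ] for contractions and by Z. L\'eka [Le] for power bounded operators, and there are versions for more general semigroups in [Z] and [Se]. The proofs rest on von Neumann's inequality, or on the similarity of a bounded group to a unitary one. These tools are not available in the other classical spaces, and the question whether synthesis is needed there, beginning with $L^p$ for $p\ne2$, has to our knowledge remained open. An account of the subject is given in the survey [BS].

We answer this question in two cases, and the answer is the same for all Banach lattices. A function $f$ which vanishes on $E$ satisfies \eqref{KT} provided that either:

1) $T$ is a contraction,\\
or,

2) $|f(z)|\le C\dist(z,E)^\alpha$ for some $\alpha>0$.

\medskip
The first statement is the full analogue of the Hilbert space theorem in [ESZ]. The second should be compared with the Beurling--Pollard theorem, which yields synthesis when $\alpha\ge\frac12$, an exponent that cannot be lowered (see [Ka]). It falls short of the full analogue of L\'eka's theorem: we do not decide the case where $T$ is merely power bounded and $f$ tends to zero near $E$ more slowly than every power of the distance.

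The idea behind both results is to compare two weighted $\ell^2$-norms. The first one reflects the norm of the lattice. The second one is an average of translates of the first, so that translations are almost unitary and the spectral theorem applies. The logarithm of the quotient of the two weights is then a function which translations change only a little, whereas an operator that violates \eqref{KT} would have to lower it by a large amount.

The plan of the paper is the following. Section 2 contains the tools. We describe \eqref{KT} by a seminorm on the Wiener algebra, and replace $T$ by a convolution operator on a finite-dimensional lattice, by transference in the sense of [CW]. We then prove a change of density lemma. It is a variant, with control of translates, of results of W. B. Johnson and L. Jones [JJ] for $L^p$, and of N. Kalton, E. Lorist and L. Weis [KLW] for function spaces.

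In Section 3 we construct the two weights (Proposition \ref{weights}).

Section 4 contains the main results. For contractions (Theorem \ref{contractions}) we differentiate an analytic family at a boundary point where it attains its maximum modulus. The derivative is a commutator, as in the work of R. Rochberg and G. Weiss [RW]. The theorem covers all positive power bounded operators as well. For general power bounded operators (Theorem \ref{bounded}) the maximum is lost, and we use an iteration whose length depends only on $\alpha$ and on the number of operators. This argument works in every space with local unconditional structure. It shows, for instance, that the linear span of a bounded abelian group of operators on $L^p$ contains no quasinilpotent operator other than zero.

Section 5 is devoted to examples, which show that the results depend on the lattice structure and cannot be derived from convexity properties of the norm.

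\section{Preliminaries and terminology}

\subsection{The limit seminorm}
Throughout, $T=(T_1,\dots,T_d)$ is a tuple of commuting operators on $\x\neq\{0\}$ with
$$M=\sup_{k\in\Z_+^d}\|T^k\|<\infty,\qquad T^k=T_1^{k_1}\cdots T_d^{k_d}.$$
Its {\it unitary spectrum} $\sigma_u(T)$ is the compact set of those $\lambda\in\T^d$ for which there are unit vectors $x_n$ with $(T_j-\lambda_jI)x_n\to0$ for every $j$. When $d=1$ this is $\sigma(T)\cap\T$. With $\one=(1,\dots,1)$ we put, for $g\in\A(\T^d)$,
$$g^{[n]}(T)=\sum_{k+n\one\in\Z^d_+}\hat g(k)T^{k+n\one},\qquad \rho(g)=\limsup_{n\to\infty}\|g^{[n]}(T)\|.$$
Then $\rho$ is a seminorm and $\rho(g)\le M\|g\|_\A$. If $d=1$ and $f\in\A^+(\T)$, then \eqref{KT} says precisely that $\rho(f)=0$. The next statement is the classical theorem (see [KT], and [BV] for several operators). We include a short proof.

\begin{proposition}\label{classical}
If $q\in\A(\T^d)$ vanishes near $\sigma_u(T)$, then $\rho(q)=0$.
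\end{proposition}

\begin{proof}
For trigonometric polynomials $g,h$ and large $n,n'$ we have $(gh)^{[n+n']}(T)=g^{[n]}(T)h^{[n']}(T)$. Hence $\rho$ is submultiplicative. We may assume $\rho\neq0$. Let $\mathcal B$ be the Banach algebra obtained by completing $\A(\T^d)/\ker\rho$ with respect to $\rho$. Each character of $\mathcal B$ is the evaluation at a point $\lambda\in\T^d$ such that $|g(\lambda)|\le\rho(g)$ for all $g$. The polynomials $p_m(z)=\prod_j\big((1+\bar\lambda_jz_j)/2\big)^m$ satisfy
$$1\le\rho(p_m)\le M\|p_m(T)\|,\qquad \lim_{m\to\infty}\|(z_j-\lambda_j)p_m\|_\A=0,$$
so that $\lambda\in\sigma_u(T)$. Choose a smooth function $u$ with $u=1$ on $\sigma_u(T)$ and $uq=0$. The class of $u$ is invertible in $\mathcal B$, and therefore the class of $q$ is zero.
\end{proof}

In particular, $\rho=0$ if $\sigma_u(T)$ is empty, and we disregard this case from now on.

\subsection{Finite models}
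By a {\it finite lattice} we mean a space $\y=\C^S$, with $S$ finite, normed so that $|u|\le|v|$ implies $\|u\|\le\|v\|$. Its dual is the finite lattice obtained from the pairing $\langle u,v\rangle=\sum_{s\in S}u(s)v(s)$.

The space $\x$ has {\it local unconditional structure} with constant $\Lambda$, in the sense of Gordon and Lewis, if for every finite-dimensional subspace $F\subset\x$ there are a finite lattice $\z$ and operators $a:F\to\z$, $b:\z\to\x$ with
$$bax=x\quad(x\in F),\qquad\|a\|\le1,\qquad\|b\|\le\Lambda.$$
A Banach lattice has this property with every constant $\Lambda>1$ (see [DJT, Chapter 17]). Consequently, every space isomorphic to a complemented subspace of a Banach lattice has it with some constant.

A {\it model} is a triple $(\y,V,A)$, where $\y$ is a finite lattice, $V=(V_1,\dots,V_d)$ is a tuple of commuting isometries of $\y$ given by permutations of $S$, and $A$ is an operator on $\y$ which commutes with each $V_j$. The same permutations act isometrically on $\y^*$. For $g\in\A(\T^d)$ we write $g(V)=\sum_k\hat g(k)V^k$, so that $\|g(V)\|\le\|g\|_\A$.

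\begin{proposition}\label{transfer}
Assume that $\x$ has local unconditional structure with constant $\Lambda$, and put $K=\Lambda M$. Let $g$ be a trigonometric polynomial, let $q\in\A(\T^d)$ satisfy $\rho(q)=0$, and let $\eta>0$. Then there are a model $(\y,V,A)$ and vectors $x\in\y$, $y\in\y^*$ such that:\\
(i) $\|A\|\le K$, $\|x\|\le M$ and $\|y\|\le K$,\\
(ii) $\|Ax-x\|\le\eta$ and $\|A^*y-y\|\le\eta$,\\
(iii) $\|g(V)A\|\le K\rho(g)+\eta$ and $\|q(V)A\|\le\eta$,\\
(iv) $|\langle g(V)x,y\rangle-\rho(g)|\le\eta$.
\end{proposition}

\begin{proof}
We use three large integers $L,m,R$, chosen in this order. By the definition of $\rho$ we can take $R$ arbitrarily large, together with unit vectors $\xi\in\x$, $\xi^*\in\x^*$, so that
\begin{equation}\label{xi}
|\langle g^{[R]}(T)\xi,\xi^*\rangle-\rho(g)|\le\eta/2 .
\end{equation}
Let $Q=\{L,\dots,2L-1\}^d$, and identify $G=\{0,\dots,R-1\}^d$ with the group $(\Z/R\Z)^d$. Starting from $F_0=\operatorname{span}\{T^n\xi:n\in G\}$, we choose successively, for $0\le i\le m$, a factorization $(\z_i,a_i,b_i)$ of the space $F_i$ as above, where
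$$F_i=F_0+\sum_{k\in Q}T^kb_{i-1}\z_{i-1},\qquad 1\le i\le m.$$
Let $\y$ consist of the families $u(n,i)\in\z_i$, $n\in G$, $0\le i\le m$, with $\|u\|^2=\sum_{n,i}\|u(n,i)\|^2$. This is a finite lattice. Define $(V^ku)(n,i)=u(n+k,i)$, $(Au)(n,0)=0$, and
$$(Au)(n,i)=L^{-d}\sum_{k\in Q}a_iT^kb_{i-1}u(n-k,i-1),\qquad i\ge1.$$
Finally, with $\nu=(R^d(m+1))^{-1/2}$, put
$$x(n,i)=\nu\,a_iT^n\xi,\qquad y(n,i)=\nu\,b_i^*(T^{R\one-n})^*\xi^*.$$
Then $(\y,V,A)$ is a model and (i) holds.

To see (iii), let $p$ be a trigonometric polynomial with spectrum in $[-D,D]^d$, and let $L>2D$. For $i\ge1$,
$$(p(V)Au)(n,i)=L^{-d}\sum_{l\in\Z^d}a_i\Big(\sum_{j:\,l+j\in Q}\hat p(j)T^{l+j}\Big)b_{i-1}u(n-l,i-1).$$
If $l+[-D,D]^d\cap\Z^d$ is contained in $Q$, the inner sum equals $T^{l-L\one}p^{[L]}(T)$. There are at most $L^d$ such indices $l$, and only $O(L^{d-1})$ others contribute. Hence
$$\|p(V)A\|\le K\|p^{[L]}(T)\|+O(1/L),$$
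uniformly in $m$, $R$ and $\xi$. We apply this with $p=g$, and with a polynomial $p$ for which $\|q-p\|_\A$ is small. Since $\rho(p)\le M\|q-p\|_\A$ and $\|(q-p)(V)A\|\le K\|q-p\|_\A$, we obtain (iii) for large $L$.

As $b_ia_i$ is the identity on $F_i$, we have $(Ax)(n,i)=x(n,i)$ whenever $i\ge1$ and all $n_j\ge2L$. Similarly, $(A^*y)(n,i)=y(n,i)$ whenever $i<m$ and all $n_j<R-2L$. In each case the remaining indices make up a proportion at most $\frac1{m+1}+\frac{2dL}{R}$ of the total, and the corresponding entries of the difference have norm at most $2K^2\nu$. This gives (ii) for large $m$ and $R$.

If the spectrum of $g$ lies in $[-D,D]^d$ and $D\le n_j<R-D$ for all $j$, then
$$\langle(g(V)x)(n,i),y(n,i)\rangle=\nu^2\langle g^{[R]}(T)\xi,\xi^*\rangle .$$
The other indices contribute $O(1/R)$ to $\langle g(V)x,y\rangle$, and (iv) follows from \eqref{xi}.
\end{proof}

\subsection{A change of density}
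A {\it weight} is a strictly positive function $w$ on $S$. We write $\|u\|_w^2=\sum_S|u|^2w$, and we denote by $\|B\|_w$ the corresponding norm of an operator $B$. We shall use two classical facts.

The first is Grothendieck's theorem (see [P]). For each bilinear form $\beta$ of norm at most one on $\ell^\infty(S)\times\ell^\infty(S)$ there are probability vectors $\mu,\mu'$ on $S$ with $|\beta(a,b)|\le K_G\|a\|_\mu\|b\|_{\mu'}$, where $K_G$ is an absolute constant. The second is Lozanovskii's theorem [Lo]. Every probability vector on $S$ is a product $st$ of nonnegative elements of the unit balls of $\y$ and $\y^*$.

\begin{lemma}\label{density}
Let $\y$ and $V$ be as in a model. Let $B_1,B_2,B_3$ be contractions on $\y$, and let $x\in\y$, $y\in\y^*$ have norm at most one. Then there is a weight $w$ such that
$$\|B_i\|_w,\ \|x\|_w,\ \|y\|_{1/w}\le C_0,\qquad V^nw\le(1+|n|)^{2d+2}w\quad(n\in\Z^d),$$
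where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(s,t)$ of nonnegative elements of the unit balls of $\y$ and $\y^*$. Fix $(e,e^*)\in\mathcal K$ with strictly positive entries. For $(s,t)\in\mathcal K$ put
$$\tilde s=\sum_{n\in\Z^d}\frac{V^n(s+|x|+e)}{(1+|n|)^{d+1}},\qquad \tilde t=\sum_{n\in\Z^d}\frac{V^n(t+|y|+e^*)}{(1+|n|)^{d+1}}.$$
These vectors have norm at most $c=3\sum_n(1+|n|)^{-d-1}$. The inequality $1+|n+k|\le(1+|n|)(1+|k|)$ shows that
\begin{equation}\label{tempered}
V^n\tilde s\le(1+|n|)^{d+1}\tilde s,\qquad V^n\tilde t\le(1+|n|)^{d+1}\tilde t,\qquad n\in\Z^d.
\end{equation}
Let $\mathcal P(s,t)$ be the set of probability vectors $\lambda$ on $S$ such that
\begin{equation}\label{groth}
|\langle B_i(\tilde sa),\tilde tb\rangle|\le6K_Gc^2\|a\|_\lambda\|b\|_\lambda,\qquad a,b\in\C^S,\quad i=1,2,3.
\end{equation}
It contains the average of the six vectors furnished by Grothendieck's theorem. It is convex, because $\|a\|_\lambda\|b\|_\lambda$ is a concave function of $\lambda$. For a probability vector $\lambda$, the set $\mathcal Q(\lambda)=\{(s,t)\in\mathcal K:st\ge\lambda\}$ is convex as well, and it is nonempty by Lozanovskii's theorem. Both set-valued maps have closed graphs. Kakutani's fixed point theorem, applied to $(\lambda,s,t)\mapsto\mathcal P(s,t)\times\mathcal Q(\lambda)$, yields $(s,t)\in\mathcal K$ and $\lambda\in\mathcal P(s,t)$ with $\lambda\le st\le\tilde s\tilde t$.

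Put $w=\tilde t/\tilde s$. Then $\|a\|_\lambda\le\|\tilde sa\|_w$ and $\|b\|_\lambda\le\|\tilde tb\|_{1/w}$, so that \eqref{groth} gives $\|B_i\|_w\le6K_Gc^2$. Moreover, $\|x\|_w^2$ and $\|y\|_{1/w}^2$ do not exceed $\langle\tilde s,\tilde t\rangle\le c^2$. The last assertion follows from \eqref{tempered}.
\end{proof}

\section{A pair of weights}

In this section we fix $f\in\A(\T^d)$ which vanishes on $E=\sigma_u(T)$. We identify $\T^d$ with $(\mathbb R/2\pi\Z)^d$, and write $E_r$ for the set of points at distance at most $r$ from $E$. Let $\psi\ge0$ be a smooth function of integral one supported in the unit ball of $\mathbb R^d$, and let $\psi_r=r^{-d}\psi(\cdot/r)$. For $0<r\le\frac12$ we set
$$f_r=f*\psi_r,\qquad h_r=f_r\cdot(1_{E_{2r}}*\psi_r),\qquad q_r=f_r-h_r,$$
and
$$\delta(r)=r+\sup_{E_{4r}}|f|.$$
Clearly $\|f_r\|_\A\le\|f\|_\A$, and as $r\to0$ we have $\|f_r-f\|_\A\to0$ and $\delta(r)\to0$. The function $q_r$ vanishes on $E_r$, while $h_r$ vanishes outside $E_{3r}$. Hence, using Proposition \ref{classical},
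\begin{equation}\label{qh}
\rho(q_r)=0,\qquad \|h_r\|_\infty\le\delta(r).
\end{equation}
The derivatives of $h_r$ of order $j$ are $O(r^{-j}\|f\|_\infty)$. Taking $j\le4d+4$ we find
\begin{equation}\label{smooth}
\sum_{n\in\Z^d}|\hat h_r(n)|(1+|n|)^{3d+3}\le C_d\|f\|_\A\,r^{-4d-4}.
\end{equation}

\begin{proposition}\label{weights}
Let $K\ge1$ and $\varepsilon>0$, and let $g\in\A(\T^d)$ satisfy $\|f_r-g\|_\A\le\varepsilon$. Consider a model $(\y,V,A)$ and vectors $x\in\y$, $y\in\y^*$ such that
$$\|A\|,\ \|x\|,\ \|y\|\le K,\qquad \|q_r(V)A\|\le\delta(r).$$
Then there are weights $w$ and $W=e^{\omega}w$ with the following properties:\\
(i) $\|A\|_w,\ \|x\|_w,\ \|y\|_{1/w}\le C$, and $\|V^n\|_w\le(1+|n|)^{d+1}$,\\
(ii) $\|(f_r-g)(V)\|_w\le C\varepsilon$ and $\|(f_r-g)(V)A\|_W\le C\varepsilon$,\\
(iii) $\|f_r(V)A\|_W\le C\delta(r)$,\\
(iv) $0\le\omega\le b\log(1/r)$ and $|V^n\omega-\omega|\le(5d+5)\log(1+|n|)$.

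Here $n\in\Z^d$ is arbitrary, $b$ depends only on $d$, and $C\ge1$ depends only on $d$, $K$ and $\|f\|_\A$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{density} to the vectors $x/K$, $y/K$ and to the operators
$$A/K,\qquad q_r(V)A/\delta(r),\qquad (f_r-g)(V)/\varepsilon .$$
The resulting weight $w$ satisfies (i), the first part of (ii), and $\|q_r(V)A\|_w\le C_0\delta(r)$. Put
$$\kappa=3d+3,\qquad N=r^{-4d-5},\qquad W=\sum_{k\in\Z^d}(1+|k|/N)^{-\kappa}\,V^kw.$$
Then
\begin{equation}\label{W}
w\le W\le C_dN^{3d+2}w,\qquad V^nW\le(1+|n|/N)^\kappa W\quad(n\in\Z^d),
\end{equation}
which, together with the estimate for $V^nw$, implies (iv).

An operator $B$ commuting with $V$ has the same norm with respect to all translates of $w$. Adding the corresponding inequalities we get
\begin{equation}\label{average}
\|B\|_W\le\|B\|_w .
\end{equation}
This gives the second part of (ii).

Multiplication by $W^{1/2}$ carries $\ell^2(S,W)$ isometrically onto $\ell^2(S)$, and turns $V^n$ into $(W/V^nW)^{1/2}V^n$. By \eqref{W},
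$$\big|(W/V^nW)^{1/2}-1\big|\le(1+|n|/N)^{\kappa/2}-1\le\kappa N^{-1}(1+|n|)^\kappa .$$
On $\ell^2(S)$ the $V_j$ are commuting unitary operators, so that $h_r(V)$ has norm at most $\|h_r\|_\infty$ there. From \eqref{qh} and \eqref{smooth} we obtain
$$\|h_r(V)\|_W\le\|h_r\|_\infty+\kappa N^{-1}\sum_n|\hat h_r(n)|(1+|n|)^\kappa\le(1+\kappa C_d\|f\|_\A)\,\delta(r).$$
Since $f_r(V)A=h_r(V)A+q_r(V)A$, assertion (iii) follows by applying \eqref{average} to $A$ and to $q_r(V)A$.
\end{proof}

\section{Theorems without spectral synthesis}

\subsection{Contractions}
The point of the next argument is that the bound for $V^n\omega-\omega$ in Proposition \ref{weights} does not depend on $r$.

\begin{theorem}\label{contractions}
Let $T_1,\dots,T_d$ be commuting contractions on a complex Banach lattice. If $f\in\A(\T^d)$ vanishes on $\sigma_u(T)$, then $\rho(f)=0$.

In particular, if $T$ is a contraction on a complex Banach lattice and $f\in\A^+(\T)$, then $\|T^nf(T)\|\to0$ if and only if $f$ vanishes on $\sigma(T)\cap\T$.
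\end{theorem}

\begin{proof}
Here $M=1$. Let $\varepsilon>0$, let $g$ be a trigonometric polynomial with $\|f-g\|_\A<\varepsilon$, and put $\beta=\rho(g)$. Let $r$ be so small that $\|f_r-g\|_\A\le\varepsilon$ and $\delta(r)\le1$. For $0<\eta\le\delta(r)$ we apply Proposition \ref{transfer} with $q=q_r$ and $\Lambda=1+\eta$, and then Proposition \ref{weights} with $K=2$. For $p\in\A(\T^d)$ consider the entire function
$$\Phi_p(z)=\big\langle p(V)A(e^{-z\omega/2}x),\,e^{z\omega/2}y\big\rangle .$$
Multiplication by a unimodular function is an isometry of a lattice. Therefore
\begin{equation}\label{line0}
|\Phi_p(z)|\le\|p(V)A\|\,\|x\|\,\|y\|,\qquad\re z=0 .
\end{equation}
From $W=e^\omega w$ we also have
\begin{equation}\label{line1}
|\Phi_p(z)|\le\|p(V)A\|_W\|x\|_w\|y\|_{1/w},\qquad\re z=1 .
\end{equation}
Apply the three lines theorem to $\Phi_{f_r-g}$ and to $\Phi_{f_r}$, using \eqref{line0}, \eqref{line1} and parts (i)--(iii) of Proposition \ref{weights}. The result is
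\begin{equation}\label{inside}
|\Phi_g(z)|\le C_1\big(\varepsilon+\delta(r)^{\re z}\big),\qquad0\le\re z\le1,
\end{equation}
where $C_1\ge1$ depends only on $d$ and $\|f\|_\A$.

Next we examine $\Phi_g$ near the origin. In the following estimates the constants in $O(\eta)$ may depend on $g$ and $r$, but not on the model. By \eqref{line0} and Proposition \ref{transfer},
\begin{equation}\label{origin}
\Phi_g(0)=\beta+O(\eta),\qquad|\Phi_g(z)|\le\beta+O(\eta)\quad(\re z=0).
\end{equation}
Since $0\le\omega\le b\log(1/r)$, part (ii) of the same proposition gives
\begin{align*}
2\Phi_g'(0)&=\langle g(V)Ax,\omega y\rangle-\langle g(V)(\omega x),A^*y\rangle\\
&=\sum_n\hat g(n)\big\langle(\omega-V^n\omega)V^nx,\,y\big\rangle+O(\eta).
\end{align*}
As $\|x\|\|y\|\le2$, it follows that
\begin{equation}\label{derivative}
|\Phi_g'(0)|\le\gamma+O(\eta),\qquad \gamma=(5d+5)\sum_n|\hat g(n)|\log(1+|n|).
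\end{equation}

Assume now that $\rho(f)>0$. We fix $\varepsilon$ with $C_1\varepsilon\le\rho(f)/8$, and then we fix $g$. This determines $\gamma$, and $\beta\ge\rho(f)-\varepsilon\ge\rho(f)/2$. Given $\theta\in(0,1)$, choose $r$ as above with the additional property that $C_1\delta(r)^\theta\le\rho(f)/8$. By \eqref{inside} we have $|\Phi_g|\le\beta/2$ on the line $\re z=\theta$.

Finally, let $\eta\to0$. All the functions $\Phi_g$ satisfy $|\Phi_g(z)|\le4\|g\|_\A r^{-b|\re z|}$, so a subsequence converges locally uniformly to an entire function $\Phi$ which is bounded on vertical strips. By \eqref{origin} and \eqref{derivative},
$$\Phi(0)=\beta,\qquad|\Phi'(0)|\le\gamma,\qquad\sup_{\re z=0}|\Phi(z)|\le\beta,\qquad\sup_{\re z=\theta}|\Phi(z)|\le\beta/2 .$$
The three lines theorem yields $|\Phi(t)|\le2^{-t/\theta}\beta$ for $0\le t\le\theta$, with equality at $t=0$. Hence
$$\gamma\ge|\Phi'(0)|\ge\frac{\beta\log2}{\theta}.$$
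Neither $\beta$ nor $\gamma$ depends on $\theta$, and for small $\theta$ we arrive at a contradiction. Thus $\rho(f)=0$. The ``only if'' part of the last assertion follows from the spectral mapping theorem.
\end{proof}

\begin{corollary}\label{positive}
Let $T$ be an operator on a complex Banach lattice $\x$. Assume that $|Tx|\le P|x|$ for all $x\in\x$, where $P$ is positive and power bounded. Then \eqref{KT} holds for every $f\in\A^+(\T)$ which vanishes on $\sigma(T)\cap\T$. This applies, in particular, when $T$ itself is positive and power bounded.
\end{corollary}

\begin{proof}
The expression $\sup_{n\ge0}\|P^n|x|\|$ defines an equivalent lattice norm for which $T$ is a contraction.
\end{proof}

\subsection{Power bounded operators}
When $M>1$, the origin need no longer be a point of almost maximal modulus for $\Phi_g$. We use instead the bound $\omega\le b\log(1/r)$. If $\delta(r)$ is at most a power of $r$, then $f_r(V)A$ lowers $\omega$ by a fixed fraction of its range, and this can be repeated only a bounded number of times.

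\begin{theorem}\label{bounded}
Let $\x$ have local unconditional structure, and let $T_1,\dots,T_d$ be commuting power bounded operators on $\x$. Let $f\in\A(\T^d)$, and assume that for some $\alpha>0$ there are arbitrarily small $r>0$ such that
\begin{equation}\label{BP}
|f(z)|\le r^\alpha\quad\text{whenever}\quad\dist(z,\sigma_u(T))\le r.
\end{equation}
Then $\rho(f)=0$.
\end{theorem}

\begin{proof}
After decreasing $\alpha$, we may suppose that $\delta(r)\le r^\alpha$ for arbitrarily small $r$, and we consider only such $r$. Put $K=\Lambda M$, and fix an integer $m\ge1+2b/\alpha$, where $b$ is the constant in Proposition \ref{weights}.

Let $0<\varepsilon<1$, let $g$ be a trigonometric polynomial with $\|f-g\|_\A<\varepsilon$, and let $r$ be so small that $\|f_r-g\|_\A\le\varepsilon$. Apply Proposition \ref{transfer} with $q=q_r$ and $\eta=\min\{\varepsilon,\delta(r)\}$, and then Proposition \ref{weights}. We abbreviate
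$$F=f_r(V),\qquad\ell=\log(1/r),\qquad\tau=\alpha\ell/2,\qquad c_i=b\ell-i\tau .$$
For $0\le i\le m$ let $\chi_i$ denote multiplication by $\varphi_i(\omega)$, where $\varphi_i$ equals one on $(-\infty,c_i]$, vanishes on $[c_i+\tau,\infty)$ and is affine in between. Since $0\le\omega\le b\ell$, we have $\chi_0=I$ and $\chi_m=0$.

We need two estimates. First, $\omega\le c_i+\tau$ on the support of $\chi_i$, while $\omega\ge c_i-\tau$ on the support of $I-\chi_{i+1}$. Hence for every $u\in\y$,
\begin{align*}
\|(I-\chi_{i+1})FA\chi_iu\|_w&\le e^{-(c_i-\tau)/2}\|FA\|_W\|\chi_iu\|_W\\
&\le e^\tau\|FA\|_W\|u\|_w\le Cr^{\alpha/2}\|u\|_w .
\end{align*}
Secondly, $\varphi_i$ has Lipschitz constant $1/\tau$. By parts (i), (ii) and (iv) of Proposition \ref{weights},
$$\|\chi_iF-F\chi_i\|_w\le2C\varepsilon+\frac{5d+5}{\tau}\sum_n|\hat g(n)|(1+|n|)^{d+1}\log(1+|n|).$$
Thus, if $r$ is small enough in terms of $g$ and $\varepsilon$, the operators
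$$R_i=FA\chi_i-F\chi_{i+1}A\chi_i=(I-\chi_{i+1})FA\chi_i+(\chi_{i+1}F-F\chi_{i+1})A\chi_i$$
satisfy $\|R_i\|_w\le3C^2\varepsilon$ for $0\le i<m$.

Define $D_0=I$ and $D_{i+1}=A\chi_iD_i$, so that $\|D_i\|_w\le C^i$. Since $A$ commutes with $F$,
$$A\,F\chi_iD_i=F\chi_{i+1}D_{i+1}+R_iD_i .$$
We iterate this identity, starting from $F\chi_0D_0=F$ and ending with $F\chi_mD_m=0$, to obtain
$$FA^m=\sum_{i=0}^{m-1}A^{m-1-i}R_iD_i .$$
Consequently $\|FA^m\|_w\le3mC^{m+1}\varepsilon$, and
$$|\langle FA^mx,y\rangle|\le3mC^{m+3}\varepsilon .$$

On the other hand, in the norm of $\y$ we have $\|F-g(V)\|\le\varepsilon$ and $\|A^mx-x\|\le mK^m\varepsilon$. Together with part (iv) of Proposition \ref{transfer}, this gives
$$\rho(f)\le\rho(g)+M\varepsilon\le|\langle g(V)x,y\rangle|+(M+1)\varepsilon\le C_2\varepsilon,$$
where $C_2$ depends only on $d$, $m$, $K$ and $\|f\|_\A$. Since $\varepsilon$ was arbitrary, the proof is complete.
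\end{proof}

A H\"older continuous function which vanishes on $\sigma_u(T)$ satisfies \eqref{BP}, whatever its exponent. This gives the following consequence.

\begin{corollary}\label{Lp}
Let $T$ be a power bounded operator on $L^p(\mu)$, $1\le p\le\infty$, or more generally on a complemented subspace of a complex Banach lattice. If $f\in\A^+(\T)$ is H\"older continuous, then $\|T^nf(T)\|\to0$ if and only if $f$ vanishes on $\sigma(T)\cap\T$.
\end{corollary}

Gelfand's theorem asserts that an operator which generates a bounded group and has spectrum $\{1\}$ is the identity. In the spaces considered here, $T-I$ can be replaced by any linear combination of elements of a bounded abelian group.

\begin{corollary}\label{group}
Let $\mathcal G$ be a bounded abelian group of invertible operators on a Banach space with local unconditional structure. Then the linear span of $\mathcal G$ contains no nonzero quasinilpotent operator.
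\end{corollary}

\begin{proof}
An element of the span has the form $f(T)$, where $f$ is a polynomial and $T_1,\dots,T_d\in\mathcal G$. For $\lambda\in\sigma_u(T)$ the number $f(\lambda)$ is an approximate eigenvalue of $f(T)$. So if $f(T)$ is quasinilpotent, then $f$ vanishes on $\sigma_u(T)$, and $\|T^{n\one}f(T)\|\to0$ by Theorem \ref{bounded}. The operators $T^{-n\one}$ are uniformly bounded, whence $f(T)=0$.
\end{proof}

We leave open the statement which would contain both theorems.
\smallskip

{\it Question.} Does Theorem \ref{bounded} remain true if \eqref{BP} is weakened to the vanishing of $f$ on $\sigma_u(T)$?

\section{Examples}

\subsection{Subspaces and quotients of $\ell^p$}
The following is an $\ell^p$ form of L. Schwartz's example of the sphere [Sc]. It shows that Theorems \ref{contractions} and \ref{bounded}, as well as Corollary \ref{group}, do not extend to uniformly convex spaces, even when $f$ is a polynomial.

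\begin{proposition}
Let $2<p<\infty$ and $d>3p/(p-2)$. There are commuting invertible isometries $T_1,\dots,T_d$ on a closed subspace $\x$ of $\ell^p(\Z^d)$, and a trigonometric polynomial $f$ vanishing on $\sigma_u(T)$, such that $f(T)^2=0$ and $\rho(f)=\|f(T)\|>0$.
\end{proposition}

\begin{proof}
Let $(U^ku)(n)=u(n+k)$ denote the translations of $\Z^d$, and let
$$f(\theta)=\cos\theta_1+\dots+\cos\theta_d-d+\tfrac12 .$$
For small $|t|$ the set $\{f=t\}$ lies in the cube $(-\pi/2,\pi/2)^d$, where $f$ has negative definite Hessian. It is therefore a compact hypersurface with nonvanishing Gaussian curvature. We parametrize it radially by a smooth function $\theta(t,\zeta)$, with $\zeta$ in the unit sphere, and put
$$v_t(n)=\int e^{in\cdot\theta(t,\zeta)}\,{\rm d}\zeta,\qquad u(n)=\frac{\partial v_t(n)}{\partial t}\Big|_{t=0}.$$
We have $f(U)v_t=tv_t$ pointwise, so that $f(U)v_0=0$ and $f(U)u=v_0\neq0$.

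The Fourier transform of a smooth density on such a hypersurface is $O(|n|^{-(d-1)/2})$ (see [St, Chapter VIII]). Hence $u(n)=O(|n|^{-(d-3)/2})$, and $u\in\ell^p(\Z^d)$ by the choice of $d$. Let $T$ be the restriction of $U$ to the kernel $\x$ of $f(U)^2$ in $\ell^p(\Z^d)$. Then $f(T)\ne0$, and the relation $f(T)^2=0$ shows that $f$ vanishes on $\sigma_u(T)$.
\end{proof}

The adjoints of these operators give examples with the same properties on quotients of $\ell^q$, for each $1<q<2$.

\subsection{Quotients of the Wiener algebra}
Let $E\subset\T$ be closed and nonempty, and let $J(E)$ be the ideal of functions of spectral synthesis with respect to $E$. Multiplication by $z$ on $\x=\A(\T)/J(E)$ is an invertible isometry with spectrum $E$, and $\rho$ is the quotient norm. Thus the conclusion of our theorems fails on $\x$ exactly for those $f$ which are not of spectral synthesis.

By Malliavin's theorem and its refinements (see [Ka]), there are sets $E$ for which such an $f$ vanishes on $E$, and $f$ can be taken H\"older continuous of any prescribed order less than $\frac12$. So the assumption on the space cannot be dropped from either theorem, even for $d=1$. In the opposite direction, Theorem \ref{bounded} shows that for these sets the Banach space $\A(\T)/J(E)$ is not isomorphic to a complemented subspace of any Banach lattice.

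\medskip

{\bf References}
\medskip

[BS] C. Batty and D. Seifert, {\it Some developments around the Katznelson--Tzafriri theorem}, Acta Sci. Math. (Szeged) 88 (2022), 53--84.

[BV] C. J. K. Batty and Q. P. V\~u, {\it Stability of strongly continuous representations of abelian semigroups}, Math. Z. 209 (1992), 75--88.

[CW] R. R. Coifman and G. Weiss, {\it Transference methods in analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.

[DJT] J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely summing operators}, Cambridge University Press, 1995.

[ESZ] J. Esterle, E. Strouse and F. Zouakia, {\it Theorems of Katznelson--Tzafriri type for contractions}, J. Funct. Anal. 94 (1990), 273--287.

[JJ] W. B. Johnson and L. Jones, {\it Every $L_p$ operator is an $L_2$ operator}, Proc. Amer. Math. Soc. 72 (1978), 309--312.

[Ka] J.-P. Kahane, {\it S\'eries de Fourier absolument convergentes}, Springer, 1970.

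[KLW] N. J. Kalton, E. Lorist and L. Weis, {\it Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288 (2023), no. 1433.

[KT] Y. Katznelson and L. Tzafriri, {\it On power bounded operators}, J. Funct. Anal. 68 (1986), 313--328.

[Le] Z. L\'eka, {\it A Katznelson--Tzafriri type theorem in Hilbert spaces}, Proc. Amer. Math. Soc. 137 (2009), 3763--3768.

[Lo] G. Ya. Lozanovskii, {\it On some Banach lattices}, Siberian Math. J. 10 (1969), 419--431.

[P] G. Pisier, {\it Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

[RW] R. Rochberg and G. Weiss, {\it Derivatives of analytic families of Banach spaces}, Ann. of Math. 118 (1983), 315--347.

[Sc] L. Schwartz, {\it Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris 227 (1948), 424--426.

[Se] D. Seifert, {\it Some improvements of the Katznelson--Tzafriri theorem on Hilbert space}, Proc. Amer. Math. Soc. 143 (2015), 3827--3838.

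[St] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

[Z] M. Zarrabi, {\it Some results of Katznelson--Tzafriri type}, J. Math. Anal. Appl. 397 (2013), 109--118.

\end{document}
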